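\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bf A short proof of the rate of online covariance estimation\\ for SGD under Markovian sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{roy2023} bounded the error of the online batch-means covariance estimator for Stochastic Gradient Descent (SGD) when the data come from a Markov chain whose kernel depends on the current iterate. We give a short proof of their theorem. We write the iterate itself as a martingale difference plus a telescoping term plus a small remainder, and then do the same for the outer product of that martingale difference. Summing the two identities over the batches gives the result. The only theorem we import is the drift criterion for geometric ergodicity. Our bound holds in Frobenius norm and has no logarithmic term, so it covers state-dependent and state-independent sampling at once. We also weaken the convention, made in the original analysis, that the algorithm is never truncated, and we show that it cannot simply be dropped.
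\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we wish to find
\[
\theta^*=\operatorname*{argmin}_{\theta} f(\theta),\qquad \theta\in\R^d,
\]
and that we see $\nabla f$ only through noisy gradients $\nabla F(\theta,x_k)$ computed from a data stream $\{x_k\}_k$. SGD with step sizes $\eta_k=\eta k^{-a}$ is the recursion
\begin{equation}\label{eq:sgd}
\theta_k=\theta_{k-1}-\eta_k\nabla F(\theta_{k-1},x_k).
\end{equation}
Under regularity conditions, the average $\bar\theta_n=n^{-1}\sum_{k=1}^n\theta_k$ satisfies
\[
\sqrt n\,(\bar\theta_n-\theta^*)\overset{d}{\to}N(0,\Sigma),\qquad \Sigma=Q^{-1}SQ^{-1},
\]
where $Q=\nabla^2f(\theta^*)$ and $S$ is the long-run covariance of the gradient noise at $\theta^*$ \citep{polyak1992,liang2010,fort2015}. To turn this into confidence intervals one has to estimate $\Sigma$.

The online estimator of \citet{zhu2023} does so from the iterates alone. Fix integers $1=a_1<a_2<\cdots$ growing like $m^\beta$. For $a_m\le i<a_{m+1}$ let $t_i=a_m$ and $l_i=i-t_i+1$. The estimator is
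\begin{equation}\label{eq:est}
\hat\Sigma_n=\frac1\Lambda\sum_{i=1}^nT_iT_i^\top,\qquad\text{where}\qquad T_i=\sum_{k=t_i}^i(\theta_k-\bar\theta_n),\qquad \Lambda=\sum_{i=1}^nl_i .
\end{equation}
For state-dependent Markovian data, the main theorem of \citet[Theorem~2.1]{roy2023} reads
\begin{equation}\label{eq:RB}
\E\norm{\hat\Sigma_n-\Sigma}_{\rm op}\lesssim n^{-a/4}\sqrt{d\log n}+d\,n^{1/\beta-(1-a)}+\sqrt d\,n^{-1/(2\beta)}+\sqrt d\,n^{(1/\beta-(1-a))/2}.
\end{equation}
Its proof passes through fourteen lemmas and borrows further estimates from \citet{chen2020} and \citet{zhu2023}. This leads to our question:
\begin{quote}
Is there a direct proof of \eqref{eq:RB} that is short enough to be given in full, starting from the assumptions?
\end{quote}
We give such a proof in Appendices~\ref{sec:aux}--\ref{sec:lemmas}. It yields the somewhat stronger Theorem~\ref{th:main}.

\subsection{SGD under Markovian Sampling}\label{sec:setup}

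Let $\Theta\subseteq\R^d$ be the parameter set. For $\theta\in\Theta$, let $P_\theta$ be a Markov kernel on a Euclidean sample space, with invariant law $\pi_\theta$. As in \citet{roy2023}, the gradients are unbiased in equilibrium: $\nabla f(\theta)=\int\nabla F(\theta,x)\,\pi_\theta(\mathrm dx)$. The target $\theta^*\in\Theta$ is the zero of $\nabla f$.

The algorithm starts from a fixed pair $(\theta_0,x_0)$. It uses thresholds $d_k>0$ and increasing compact sets $\cK_q$ that exhaust $\Theta$, with $\theta_0\in\cK_0$. Step $k$ draws $x_k\sim P_{\theta_{k-1}}(x_{k-1},\cdot)$ and applies \eqref{eq:sgd}. The step is a \emph{truncation} if the move has length at least $d_k$, or if it leaves $\cK_q$, where $q$ counts the earlier truncations. In that case $\theta_k$ is reset to $\theta_0$, and the next sample is drawn from $P_{\theta_0}(x_0,\cdot)$ instead.

\medskip\noindent\textbf{How truncation is treated.}
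\citet[Section~1.1]{roy2023} recall that only finitely many truncations occur. They then state and prove \eqref{eq:RB} under the standing convention that truncation has already stopped, so that the iterates obey \eqref{eq:sgd} and stay in a compact set. We record this convention with an indicator. Fix any compact $K\subset\Theta$ containing $\theta_0$ and $\theta^*$, and any integer $k_0\ge1$. Put
\begin{equation}\label{eq:chi}
\chi_n=\one\{\theta_0,\dots,\theta_n\in K,\ \text{and no step $k$ with $k_0\le k\le n$ is a truncation}\}.
\end{equation}
Their convention is the case $\chi_n\equiv1$. We bound the error multiplied by $\chi_n$, with no assumption on $\chi_n$. Some provision of this kind is necessary: in Appendix~\ref{sec:example}, rare late restarts make the unrestricted expectation diverge.

\subsection{Our Contributions}

The contribution is the proof, which rests on the following observation.

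\medskip\noindent\textbf{Informal Statement.} \textit{There are martingale differences $e_k$ and $e_k'$ such that}
\begin{align*}
Q(\theta_k-\theta^*)&=e_k+z_{k-1}-z_k+O(k^{-1/2}), & z_k&=O(k^{a/2}),\\
e_ke_k^\top-S&=e'_k+z'_{k-1}-z'_k+O(k^{-a/2}), & z'_k&=O(1).
\end{align*}
\textit{These two identities alone imply \eqref{eq:RB}.}

\medskip Three parts of the original argument become unnecessary.
\begin{itemize}
\item \emph{The linearized process.} The original proof compares SGD with a linear recursion. It solves that recursion through the products $\prod_k(I-\eta_kQ)$ and follows three noise components through each resulting sum. In the first identity above, the nonlinearity and the Markovian corrections are absorbed once, before anything is summed. No matrix product appears.
\item \emph{Dependence between batches.} The original proof estimates mixed fourth moments across pairs of batches, using auxiliary chains run for logarithmically many steps. With the second identity, the main error term is a single martingale, and orthogonality of its increments suffices. This also removes the logarithm.
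\item \emph{Separate moment recursions.} One elementary $L^4$ inequality gives the moment bound for the iterates from a single scalar recursion. It also controls the batch sums of the $e_k$.
\end{itemize}

\subsection{Prior works on covariance estimation for SGD}

Batch means for SGD with i.i.d.\ data were analyzed by \citet{chen2020}. The online form \eqref{eq:est} is due to \citet{zhu2023} and builds on \citet{wu2009}. \citet{jiang2025} extended that analysis to nonsmooth problems with martingale-difference noise, localizing with a stopping time much as we do in \eqref{eq:chi}. \citet{guan2026} treated i.i.d.\ data on manifolds. Faster rates for retuned or modified estimators are reported by \citet{ni2026} and \citet{wei2026}. For Markovian noise, \citet{samsonov2025} obtained the rate $n^{-1/8}$, up to logarithms, for linear recursions driven by a fixed uniformly ergodic chain. For state-dependent kernels, the only earlier proof of \eqref{eq:RB} that we know is the original one.

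The devices we use are known individually. Splitting a sequence into a martingale difference and a telescoping term goes back to \citet{gordin1969}. For the noise in stochastic approximation this is done with the Poisson equation \citep{benveniste1990}. The corrected iterate $y_k$ in \eqref{eq:ey} is the one used by \citet{liang2010} and \citet{roy2023}, and the moment bound \eqref{eq:mom} is a localized form of a lemma of the latter paper. Dividing the recursion by the step size and summing by parts is a familiar way to study $\bar\theta_n$ \citep{bach2011,fort2015}. \citet{fort2015} also uses a second Poisson equation for the conditional covariance. Martingale expansions of variance estimators appear in \citet{wu2009}, \citet{atchade2011} and \citet{atchade2014}. What we add is the observation that these devices give term-by-term identities accurate enough to replace the whole analysis of \eqref{eq:est}.

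\section{Main Results}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\norm{X}_p=(\E|X|^p)^{1/p}$. For a function $W\ge1$, let $L_W$ be the Banach space of measurable $g$ with $\norm{g}_W=\sup_x|g(x)|/W(x)<\infty$. Let $\cF_k=\sigma(x_1,\dots,x_k)$. The first three assumptions are Assumptions~2.1--2.3 of \citet{roy2023}.

\begin{assumption}\label{as:convex}
$f$ is of class $C^1$ and strongly convex with modulus $\mu>0$.
\end{assumption}

\begin{assumption}\label{as:smooth}
For some $Q\succ0$ and $c,r_0>0$, we have $|\nabla f(\theta)-Q(\theta-\theta^*)|\le c|\theta-\theta^*|^2$ whenever $|\theta-\theta^*|\le r_0$.
\end{assumption}

\begin{assumption}\label{as:chain}
Each $P_\theta$ is $\psi$-irreducible and aperiodic. There are a finite measurable function $V\ge1$ and a number $\alpha_0\ge8$ such that, on each compact subset of $\Theta$, the following hold uniformly in $\theta$ and $\theta'$.
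\begin{enumerate}[label=(\alph*)]
\item For some set $\cC$, integer $j_0\ge1$, probability measure $\nu$, and constants $\lambda\in(0,1)$ and $b,\kappa,\delta>0$,
\[
P_\theta^{j_0}V^{\alpha_0}\le\lambda V^{\alpha_0}+b\one_\cC,\qquad P_\theta V^{\alpha_0}\le\kappa V^{\alpha_0},\qquad P_\theta^{j_0}(x,\cdot)\ge\delta\nu\ \text{ for }x\in\cC.
\]
\item $\norm{\nabla F(\theta,\cdot)}_V\le c$ and $\norm{\nabla F(\theta,\cdot)-\nabla F(\theta',\cdot)}_V\le c|\theta-\theta'|$ for some constant $c$.
\item $\norm{P_\theta g-P_{\theta'}g}_W\le c\norm{g}_W|\theta-\theta'|$ for $W\in\{V,V^{\alpha_0}\}$ and all $g\in L_W$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:tuning}
$\eta_k=\eta k^{-a}$ with $\eta>0$ and $1/2<a<1$, and $d_k\to0$. The batches satisfy $a_{m+1}-a_m\asymp m^{\beta-1}$ for some $\beta>1$.
\end{assumption}

\begin{remark}[On Assumption~\ref{as:tuning}]
This asks less than the original. For $\eta_k=\eta k^{-a}$, Assumption~2.4 of \citet{roy2023} forces $1/2<a<1$ and $d_k\to0$, and it adds summability conditions that we do not need. Their proof takes $a_m=\lfloor Cm^\beta\rfloor$ with $\beta>1/(1-a)$.
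\end{remark}

The matrix $S$ is defined as in the original proof. Let $u_\theta\in L_V$ solve the Poisson equation
\begin{equation}\label{eq:poisson}
u_\theta-P_\theta u_\theta=\nabla F(\theta,\cdot)-\nabla f(\theta).
\end{equation}
Lemma~\ref{lm:chain} provides a solution, unique up to an additive constant. Put
\begin{equation}\label{eq:S}
v_\theta=P_\theta u_\theta,\qquad \Gamma_\theta=P_\theta(u_\theta u_\theta^\top)-v_\theta v_\theta^\top,\qquad S=\pi_{\theta^*}\Gamma_{\theta^*},\qquad\Sigma=Q^{-1}SQ^{-1}.
\end{equation}
Thus $S$ is the covariance of $u_{\theta^*}(\hat x_1)-v_{\theta^*}(\hat x_0)$, where $\{\hat x_k\}_k$ is the stationary chain with kernel $P_{\theta^*}$.

\begin{theorem}[State-dependent Markovian Data]\label{th:main}
Under Assumptions~\ref{as:convex}--\ref{as:tuning}, for any $K$ and $k_0$ in \eqref{eq:chi} and all $n\ge1$,
\begin{equation}\label{eq:main}
\E\big[\chi_n|\hat\Sigma_n-\Sigma|\big]\lesssim n^{1/\beta-(1-a)}+n^{-1/(2\beta)}+n^{(1/\beta-(1-a))/2}.
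\end{equation}
In particular, in the setting of \citet{roy2023}, where $\chi_n\equiv1$, the bound \eqref{eq:RB} holds.
\end{theorem}

The last assertion follows from $\norm{\cdot}_{\rm op}\le|\cdot|$ and $d\ge1$. Throughout, $C$ and the constants in $\lesssim$ may depend on $k_0$, the diameter of $K$, $V(x_0)$, the tuning sequences, the constants that the assumptions provide on $K$, and the mixing of the kernels through Lemma~\ref{lm:chain}. The dimension enters only through these quantities, which in applications may grow with $d$.

\begin{remark}[The rate]
With $\beta=2/(1-a)$, the bound \eqref{eq:main} is $O(n^{-(1-a)/4})$. This approaches $n^{-1/8}$ as $a\downarrow1/2$.
\end{remark}

\begin{remark}[State-independent Markovian Data]
If $P_\theta$ does not depend on $\theta$, condition (c) is automatic. Since \eqref{eq:main} has no logarithmic term, it also contains Theorem~2.2 of \citet{roy2023}.
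\end{remark}

\begin{remark}[Runs with truncations]
Suppose only that the number of truncations is almost surely finite, as the stability theory of \citet{andrieu2005} is designed to ensure. Take $K=\cK_j\cup\{\theta^*\}$ and $k_0=j$. Then $\mathbb P(\chi_n=1\text{ for all }n)\to1$ as $j\to\infty$. By Markov's inequality, $|\hat\Sigma_n-\Sigma|$ has the rate \eqref{eq:main} in probability, with no indicator.
\end{remark}

\section{Conclusion and Future Work}

The error bound for $\hat\Sigma_n$ under Markovian sampling follows from two decompositions, one for the iterate and one for the outer product of its martingale part. Appendix~\ref{sec:proof} uses nothing else about SGD or about the data, so it applies to any algorithm for which such decompositions can be found. The last term of \eqref{eq:main} comes from one use of the Cauchy--Schwarz inequality, in \eqref{eq:step1}. That is the step to sharpen in order to reach, for Markovian data, the exponent $(1-a)/3$ reported by \citet{ni2026} for i.i.d.\ data.

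\appendix

\section{Auxiliary results}\label{sec:aux}

The sequence $\chi_k$ is adapted and nonincreasing. A product with $\chi_k$ is read as zero when $\chi_k=0$. For $k>k_0$, definition \eqref{eq:chi} has two consequences. On $\{\chi_{k-1}=1\}$, the law of $x_k$ given $\cF_{k-1}$ is $P_{\theta_{k-1}}(x_{k-1},\cdot)$. On $\{\chi_k=1\}$, the update \eqref{eq:sgd} holds and
\begin{equation}\label{eq:move}
|\theta_k-\theta_{k-1}|\le\min\{d_k,\ c\,\eta_kV(x_k)\}.
\end{equation}

The following is the one result that we quote without proof.

\begin{lemma}[{\citealp[Theorem~16.0.1]{meyn2009}}]\label{lm:MT}
Let $P$ be a $\psi$-irreducible aperiodic kernel. Suppose that $PW\le\lambda W+b\one_\cC$ for a finite function $W\ge1$, a small set $\cC$, and constants $\lambda<1$ and $b<\infty$. Then $P$ has a unique invariant law $\pi$, and $\pi W<\infty$. Moreover there are $R<\infty$ and $\varrho<1$ such that $\norm{P^jg-\pi g}_W\le R\varrho^j\norm{g}_W$ for all $g\in L_W$ and $j\ge0$.
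\end{lemma}

Call a family $\{g_\theta\}_{\theta\in K}$ of scalar-, vector- or matrix-valued measurable functions \emph{$p$-regular} if
\[
|g_\theta|\lesssim V^p\qquad\text{and}\qquad|g_\theta-g_{\theta'}|\lesssim|\theta-\theta'|\,V^p\qquad\text{for all }\theta,\theta'\in K.
\]
Facts of the next kind are standard for controlled chains \citep{andrieu2005}. We prove the version that we need.

\begin{lemma}\label{lm:chain}
Let Assumption~\ref{as:chain} hold, let $d_k\to0$, and let $g_\theta$ be $p$-regular with $1\le p\le\alpha_0$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $P_\theta g_\theta$ is $p$-regular.
\item The equation $h_\theta-P_\theta h_\theta=g_\theta-\pi_\theta g_\theta$ has a $p$-regular solution. For each $\theta$, solutions in $L_{V^p}$ differ by constants.
\item $\E[\chi_kV^{\alpha_0}(x_k)]\le\E[\chi_{k-1}V^{\alpha_0}(x_k)]\lesssim1$ for all $k\ge1$.
\end{enumerate}
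\end{lemma}

\begin{proof}
(i) By (a) and Jensen's inequality, $P_\theta V^p\lesssim V^p$. Condition (c) says that
\begin{equation}\label{eq:tv}
\int V^p(y)\,|P_\theta-P_{\theta'}|(x,\mathrm dy)\le c|\theta-\theta'|\,V^p(x)
\end{equation}
for $p=1$ and $p=\alpha_0$. H\"older's inequality extends this to all $p$ in between. Now write $P_\theta g_\theta-P_{\theta'}g_{\theta'}=P_\theta(g_\theta-g_{\theta'})+(P_\theta-P_{\theta'})g_{\theta'}$.

(ii) Let $U_\theta=\sum_{j=0}^{j_0-1}P_\theta^jV^{\alpha_0}$. By (i) this family is $\alpha_0$-regular, and $V^{\alpha_0}\le U_\theta\lesssim V^{\alpha_0}$. Hence (a) gives a $\lambda_1\in(0,1)$ with
\begin{equation}\label{eq:drift}
P_\theta U_\theta\le U_\theta-(1-\lambda)V^{\alpha_0}+b\one_\cC\le\lambda_1U_\theta+b\one_\cC\qquad(\theta\in K).
\end{equation}
For $s=p/\alpha_0$, concavity gives $P_\theta U_\theta^s\le\lambda_1^sU_\theta^s+b^s\one_\cC$, and $\cC$ is small by (a). So Lemma~\ref{lm:MT} applies with $W=U_\theta^s\asymp V^p$. It shows that, for $g\in L_{V^p}$, the solutions in $L_{V^p}$ of $h-P_\theta h=g-\pi_\theta g$ are exactly $\sum_{j\ge0}(P_\theta^jg-\pi_\theta g)$ plus constants.

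Consider the bounded operator $A_\theta h=h-P_\theta h+h(x_0)$ on $L_{V^p}$. Integrating against $\pi_\theta$, we see that $A_\theta h=g$ if and only if $h(x_0)=\pi_\theta g$ and $h-P_\theta h=g-\pi_\theta g$. Thus $A_\theta$ is bijective and has a bounded inverse. By \eqref{eq:tv}, $\theta\mapsto A_\theta$ is Lipschitz in operator norm. Since inversion is continuous and $K$ is compact, $A_\theta^{-1}$ is bounded on $K$. It is then Lipschitz, because
\[
A_\theta^{-1}-A_{\theta'}^{-1}=A_\theta^{-1}(P_\theta-P_{\theta'})A_{\theta'}^{-1}.
\]
Take $h_\theta=A_\theta^{-1}g_\theta$. Testing against unit vectors shows that these operator norms are the same for vector- or matrix-valued functions as for scalar ones.

(iii) By (a), $\E[\chi_{k-1}V^{\alpha_0}(x_k)]\le\kappa\,\E[\chi_{k-1}V^{\alpha_0}(x_{k-1})]+\kappa V^{\alpha_0}(x_0)$, where the last term allows for a restart. So each $\gamma_k=\E[\chi_kU_{\theta_k}(x_k)]$ is finite, and it suffices to bound $\gamma_k$. Let $k>k_0$. Regularity and \eqref{eq:move} give $\chi_kU_{\theta_k}\le(1+Cd_k)\chi_{k-1}U_{\theta_{k-1}}$. By \eqref{eq:drift}, $\gamma_k\le(1+Cd_k)(\lambda_1\gamma_{k-1}+b)$. As $d_k\to0$, the sequence is bounded.
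\end{proof}

The last auxiliary result is the uniform smoothness of $L^4$, with a non-optimal constant; compare \citet{rio2009}.

\begin{lemma}\label{lm:L4}
If $X,Y\in L^4$ are random vectors with $\E[Y\mid X]=0$, then $\norm{X+Y}_4^2\le\norm{X}_4^2+4\norm{Y}_4^2$.
\end{lemma}

\begin{proof}
Expand $(|X|^2+2X^\top Y+|Y|^2)^2$ and use $4|X||Y|^3\le2|X|^2|Y|^2+2|Y|^4$ to get
\[
|X+Y|^4\le|X|^4+4|X|^2X^\top Y+8|X|^2|Y|^2+3|Y|^4.
\]
The second term has mean zero. By Cauchy--Schwarz, the others have total mean at most $(\norm X_4^2+4\norm Y_4^2)^2$.
\end{proof}

\section{Proof details for Theorem~\ref{th:main}}\label{sec:proof}

In this appendix and the next, Assumptions~\ref{as:convex}--\ref{as:tuning} are in force. Since $\hat\Sigma_n$ is invariant under translation, we take $\theta^*=0$. The two decompositions below are proved in Appendix~\ref{sec:lemmas}. Martingale differences are with respect to $\{\cF_k\}_k$.

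\begin{lemma}\label{lm:first}
There are martingale differences $e_k$ and random vectors $z_k,r_k$ such that, for every $k\ge1$,
\begin{equation}\label{eq:first}
Q\theta_k=e_k+z_{k-1}-z_k+r_k\qquad\text{on }\{\chi_k=1\},
\end{equation}
with $\norm{e_k}_4\lesssim1$, $\norm{z_{k-1}}_2\lesssim k^{a/2}$ and $\norm{r_k}_2\lesssim k^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lm:second}
For the same $e_k$, there are matrix-valued martingale differences $e_k'$ and random matrices $z'_k,r'_k$ such that, for every $k\ge1$,
\begin{equation}\label{eq:second}
e_ke_k^\top-S=e'_k+z'_{k-1}-z'_k+r'_k\qquad\text{on }\{\chi_k=1\},
\end{equation}
with $\norm{e'_k}_2\lesssim1$, $\norm{z'_{k-1}}_1\lesssim1$ and $\norm{r'_k}_1\lesssim k^{-a/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put
\[
\ell=n^{1-1/\beta},\qquad \varepsilon^2=\frac{n^a}{\ell}+\frac{\ell}{n}=n^{1/\beta-(1-a)}+n^{-1/\beta}.
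\]
The right side of \eqref{eq:main} is of order $\varepsilon+\varepsilon^2$. Since $\hat\Sigma_n-\Sigma=Q^{-1}(Q\hat\Sigma_nQ-S)Q^{-1}$, it suffices to show that $\E[\chi_n|Q\hat\Sigma_nQ-S|]\lesssim\varepsilon+\varepsilon^2$.

We have $a_m\asymp m^\beta$. The points $a_m$ therefore cut $\{1,\dots,n\}$ into $M\lesssim n^{1/\beta}$ segments, say of lengths $n_1,\dots,n_M$, and
\begin{equation}\label{eq:batch}
l_i\lesssim i^{1-1/\beta}\le\ell\quad(i\le n),\qquad\qquad\Lambda\ge\frac12\sum_{m=1}^Mn_m^2\ge\frac{n^2}{2M}\gtrsim n\ell.
\end{equation}
Let $N_i=\sum_{k=t_i}^ie_k$. Repeated use of Lemma~\ref{lm:L4} gives $\norm{N_i}_4^2\lesssim l_i$.

\medskip\noindent\textbf{1. Summing the first identity.}
Summing \eqref{eq:first} over $k\le n$ gives $\norm{\chi_nQ\bar\theta_n}_2\lesssim n^{-1}(\sqrt n+n^{a/2}+\sqrt n)\lesssim n^{-1/2}$. Summing it over $t_i\le k\le i$ gives, on $\{\chi_n=1\}$,
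\[
QT_i=N_i+R_i,\qquad R_i\coloneqq z_{t_i-1}-z_i+\sum_{k=t_i}^ir_k-l_i\chi_nQ\bar\theta_n .
\]
As $\sum_{k=t_i}^ik^{-1/2}\le2(\sqrt i-\sqrt{i-l_i})\le2l_i/\sqrt i$, we get $\norm{R_i}_2\lesssim n^{a/2}+l_i/\sqrt i$. By \eqref{eq:batch} and $\beta>1$,
\[
\sum_{i=1}^n\norm{R_i}_2^2\lesssim n^{1+a}+\sum_{i=1}^ni^{1-2/\beta}\lesssim n^{1+a}+\ell^2\lesssim\Lambda\varepsilon^2.
\]
Also $\sum_i\norm{N_i}_2^2\lesssim\Lambda$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:step1}
\E\Big[\chi_n\Big|Q\hat\Sigma_nQ-\frac1\Lambda\sum_{i=1}^nN_iN_i^\top\Big|\Big]\le\frac1\Lambda\sum_{i=1}^n\big(2\norm{N_i}_2\norm{R_i}_2+\norm{R_i}_2^2\big)\lesssim\varepsilon+\varepsilon^2 .
\end{equation}

\noindent\textbf{2. Summing the second identity.}
The vector $N_k-e_k=\sum_{t_k\le j<k}e_j$ is $\cF_{k-1}$-measurable. So
\[
Z_k\coloneqq e_k'+e_k(N_k-e_k)^\top+(N_k-e_k)e_k^\top
\]
is a martingale difference, and $\norm{Z_k}_2\le\norm{e'_k}_2+2\norm{e_k}_4\norm{N_k-e_k}_4\lesssim\sqrt\ell$ for $k\le n$. Expand $N_iN_i^\top$, apply \eqref{eq:second} to the diagonal terms, and note that $t_k=t_i$ for $t_i\le k\le i$. On $\{\chi_n=1\}$ this gives
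\[
N_iN_i^\top-l_iS=\sum_{k=t_i}^i(Z_k+r_k')+z'_{t_i-1}-z'_i .
\]
Now sum over $i\le n$. Each index $k$ is counted a deterministic number $\omega_k\le\max_{i\le n}l_i\lesssim\ell$ of times. By orthogonality, $\norm{\sum_k\omega_kZ_k}_2\lesssim\ell\sqrt{n\ell}$. Also $\sum_k\omega_k\norm{r'_k}_1\lesssim\ell n^{1-a/2}$. Therefore
\begin{equation}\label{eq:step2}
\E\Big[\chi_n\Big|\frac1\Lambda\sum_{i=1}^nN_iN_i^\top-S\Big|\Big]\lesssim\frac{\ell\sqrt{n\ell}+\ell n^{1-a/2}+n}{n\ell}=\sqrt{\frac\ell n}+n^{-a/2}+\frac1\ell .
\end{equation}
The first term is at most $\varepsilon$, and the third is at most $\varepsilon^2$. The second is at most $\varepsilon$, because the AM--GM inequality gives $\varepsilon^2\ge n^{(a-1)/2}\ge n^{-a}$. Adding \eqref{eq:step1} and \eqref{eq:step2} completes the proof.
\end{proof}

\section{Proofs of the lemmas used in Theorem~\ref{th:main}}\label{sec:lemmas}

By Assumption~\ref{as:chain}(b) and Lemma~\ref{lm:chain}, we may take $u_\theta$ and $v_\theta$ in \eqref{eq:poisson}--\eqref{eq:S} to be $1$-regular. Then $u_\theta u_\theta^\top$, $v_\theta v_\theta^\top$ and $\Gamma_\theta$ are $2$-regular. Every moment of $V$ used below has order at most $8$ and is bounded by Lemma~\ref{lm:chain}(iii).

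For the finitely many $k\le k_0$ we set $e_k=0$ and $e_k'=0$. For these $k$ we let \eqref{eq:first} and \eqref{eq:second} define $r_k$ and $r_k'$ on $\{\chi_k=1\}$, with value zero elsewhere. This affects only the constants, so the identities need to be checked only for $k>k_0$.

\begin{proof}[Proof of Lemma~\ref{lm:first}]
\textbf{1. The recursion.} Define
\begin{equation}\label{eq:ey}
\begin{aligned}
e_k&=\chi_{k-1}\big(v_{\theta_{k-1}}(x_{k-1})-u_{\theta_{k-1}}(x_k)\big)&&(k>k_0),\\
y_k&=\chi_k\big(\theta_k-\eta_{k+1}v_{\theta_k}(x_k)\big)&&(k\ge0).
\end{aligned}
\end{equation}
Then $e_k$ is a martingale difference, and $\norm{e_k}_4+\norm{y_k}_4\lesssim1$. Let $k>k_0$. On $\{\chi_k=1\}$, equation \eqref{eq:poisson} gives
\[
\nabla F(\theta_{k-1},x_k)=\nabla f(\theta_{k-1})-e_k+v_{\theta_{k-1}}(x_{k-1})-v_{\theta_{k-1}}(x_k).
\]
On the same event, \eqref{eq:sgd} therefore becomes
\begin{equation}\label{eq:rec}
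y_k=y_{k-1}-\eta_k\nabla f(\theta_{k-1})+\eta_ke_k+\rho_k,\qquad\rho_k\coloneqq\chi_k\big(\eta_kv_{\theta_{k-1}}(x_k)-\eta_{k+1}v_{\theta_k}(x_k)\big).
\end{equation}
By the regularity of $v_\theta$, \eqref{eq:move}, and $\eta_k-\eta_{k+1}\lesssim\eta_k^2$, we have $|\rho_k|\lesssim\eta_k^2\chi_kV^2(x_k)$. Hence $\norm{\rho_k}_4\lesssim\eta_k^2$.

\medskip\noindent\textbf{2. The fourth moment.}
On $K$ the gradient $\nabla f$ is bounded, and $\theta^\top\nabla f(\theta)\ge\mu|\theta|^2$ by strong convexity. On $\{\chi_{k-1}=1\}$ we have $|y_{k-1}-\theta_{k-1}|\lesssim\eta_kV(x_{k-1})$, and so
\[
y_{k-1}^\top\nabla f(\theta_{k-1})\ge\mu|\theta_{k-1}|^2-C\eta_kV(x_{k-1})\ge\tfrac\mu2|y_{k-1}|^2-C\eta_kV^2(x_{k-1}).
\]
Thus the $\cF_{k-1}$-measurable vector $X=y_{k-1}-\eta_k\chi_{k-1}\nabla f(\theta_{k-1})$ satisfies
\begin{equation}\label{eq:X}
|X|^2\le(1-\mu\eta_k)|y_{k-1}|^2+C\eta_k^2\chi_{k-1}V^2(x_{k-1}).
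\end{equation}
By \eqref{eq:rec}, $|y_k|\le|X+\eta_ke_k|+|\rho_k|$. This also holds when $\chi_k=0$, since then $y_k=0$. Let $s_k=\norm{y_k}_4^2$, and let $k$ be so large that $\mu\eta_k\le1$. We use in turn $\norm{X+\eta_ke_k}_4\lesssim1$, Lemma~\ref{lm:L4}, and the $L^2$ norm of \eqref{eq:X} to get
\[
s_k\le\norm{X+\eta_ke_k}_4^2+C\eta_k^2\le\norm X_4^2+C\eta_k^2\le(1-\mu\eta_k)s_{k-1}+C\eta_k^2 .
\]
Since $a<1$, we have $\eta_{k-1}/\eta_k=1+o(\eta_k)$. So for all large $k$,
\[
\frac{s_k}{\eta_k}\le\Big(1-\frac{\mu\eta_k}2\Big)\frac{s_{k-1}}{\eta_{k-1}}+C\eta_k\le\max\Big\{\frac{s_{k-1}}{\eta_{k-1}},\ \frac{2C}\mu\Big\}.
\]
Hence $s_k\lesssim\eta_k$, and by \eqref{eq:ey},
\begin{equation}\label{eq:mom}
\norm{y_k}_4+\norm{\chi_k\theta_k}_4\lesssim(k+1)^{-a/2}\qquad(k\ge0).
\end{equation}

\noindent\textbf{3. Dividing by the step size.}
Put $z_k=y_k/\eta_{k+1}$, so that $\norm{z_{k-1}}_2\lesssim k^{a/2}$. Dividing \eqref{eq:rec} by $\eta_k$ gives \eqref{eq:first} with
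\[
r_k=\chi_k\big(Q\theta_k-\nabla f(\theta_{k-1})\big)+\frac{\rho_k}{\eta_k}+\Big(\frac1{\eta_{k+1}}-\frac1{\eta_k}\Big)y_k .
\]
The bound in Assumption~\ref{as:smooth} holds on all of $K$ with a larger constant, because its left side is bounded there. Together with \eqref{eq:move}, it shows that the first term of $r_k$ has norm at most $C\chi_k(\eta_kV(x_k)+|\theta_{k-1}|^2)$. By \eqref{eq:mom} and $1/2<a<1$,
\[
\norm{r_k}_2\lesssim k^{-a}+k^{-a}+k^{a-1}k^{-a/2}\lesssim k^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:second}]
By Lemma~\ref{lm:chain}(ii) there is a matrix-valued function $w$ with $|w|\lesssim V^2$ and $w-P_{\theta^*}w=\Gamma_{\theta^*}-S$. The family
\[
G_\theta=\Gamma_\theta-S+P_\theta w-w
\]
is $2$-regular and vanishes at $\theta=\theta^*=0$. Hence $|G_\theta|\lesssim|\theta|V^2$. Put $z_k'=\chi_kw(x_k)$ for $k\ge0$. For $k>k_0$ put
\[
D_k=e_ke_k^\top+\chi_{k-1}\big(w(x_k)-w(x_{k-1})-S\big),\qquad r_k'=\E[D_k\mid\cF_{k-1}],\qquad e_k'=D_k-r_k' .
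\]
Then \eqref{eq:second} holds, $\norm{z_k'}_1\lesssim1$, and $\norm{e_k'}_2\le\norm{D_k}_2\lesssim1$. Finally, $\E[e_ke_k^\top\mid\cF_{k-1}]=\chi_{k-1}\Gamma_{\theta_{k-1}}(x_{k-1})$, so $r_k'=\chi_{k-1}G_{\theta_{k-1}}(x_{k-1})$. By \eqref{eq:mom},
\[
\norm{r_k'}_1\lesssim\norm{\chi_{k-1}\theta_{k-1}}_2\,\norm{\chi_{k-1}V^2(x_{k-1})}_2\lesssim k^{-a/2}.\qedhere
\]
\end{proof}

\section{Why truncation cannot be ignored in expectation}\label{sec:example}

This appendix is not used in the proof. It shows that $\chi_n$ cannot be deleted from \eqref{eq:main}, and that \eqref{eq:RB} has to be read with the convention recalled in Section~\ref{sec:setup}.

Let $d=1$ and $F(\theta,x)=(\theta-x)^2/2$. Let the $x_k$ be i.i.d.\ and symmetric, with $\mathbb P(|x_k|>t)=t^{-9}$ for $t\ge1$. Take
\[
\theta_0=1,\qquad\cK_q=[-q-2,q+2],\qquad\eta_k=k^{-0.9},\qquad d_k=k^{-0.75},\qquad a_m=m^{20}.
\]
Our assumptions hold with $V(x)=1+|x|$ and $\alpha_0=8$. So does Assumption~2.4 of \citet{roy2023}, with its parameter $\tau=2/3$. The right sides of \eqref{eq:RB} and \eqref{eq:main} tend to zero. We show that nevertheless $\E\hat\Sigma_n\gtrsim n^{0.4}$ for large $n$.

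Step $k$ is a truncation whenever $|x_k|\ge k^{0.15}$ and $x_k\theta_{k-1}\le0$. Given the past, this has probability at least $k^{-1.35}/2$. So a truncation occurs in $[n/4,n/2]$ with probability $\gtrsim n^{-0.35}$. Condition on the first such truncation being at step $k$, and consider the window $k\le j\le k+\lceil3n^{0.9}\rceil$. Until the next truncation,
\[
\theta_j=\Pi_j\Big(1+\sum_{s=k+1}^j\frac{\eta_sx_s}{\Pi_s}\Big),\qquad\Pi_j=\prod_{s=k+1}^j(1-\eta_s).
\]
Across the window, $\Pi_j$ decreases from $1$ to at most $e^{-3}$ in steps of size $O(n^{-0.9})$, and it stays bounded away from zero. The sum therefore has variance $O(n^{-0.9})$. By Kolmogorov's inequality and a union bound, with probability tending to one uniformly in $k$, all its partial sums lie in $[-0.1,0.1]$ and all the new samples satisfy $|x_s|\le n^{0.12}$. On that event the moves have length $O(n^{-0.78})$, the window contains no further truncation, and $|\theta_j-\Pi_j|\le0.1$.

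There are then two runs of $\asymp n^{0.9}$ consecutive indices, one with $\theta_j\ge0.8$ and one with $\theta_j\le0.2$. On at least one of them, $\theta_j-\bar\theta_n$ has constant sign and modulus at least $0.3$. The segments $[a_m,a_{m+1})$ in this range have length $\asymp n^{0.95}$, so at least half of that run lies in a single segment. There $T_i$ is monotone with steps of size at least $0.3$, whence $\sum_iT_i^2\gtrsim n^{2.7}$. Since $\Lambda\lesssim n^{1.95}$, we obtain $\E\hat\Sigma_n\gtrsim n^{-0.35+2.7-1.95}=n^{0.4}$.

\end{document}
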